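\documentclass[12pt]{article}
\usepackage[total={6.5in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}

\title{A short proof that buoyancy prevents chemotactic blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Kiselev and Yao proved that the Patlak--Keller--Segel equation in a periodic channel
is globally regular once it is coupled to Darcy's law by a buoyancy force of any nonzero
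strength. We give a short proof of their theorem. Averaging Darcy's law over a thin rectangle
shows that a concentrated density must drive a fast flow. With this estimate, the logarithm of
the $L^2$ norm of the density plus a multiple of the potential energy satisfies a linear
differential inequality. The argument gives a bound that is uniform in time, and it extends to
every smooth bounded planar domain.
\end{abstract}

\section{Introduction}

Transport by an incompressible flow preserves every $L^q$ norm, and yet it can decide whether a
nonlinear diffusion equation develops a singularity. A flow can spread out an incipient
concentration and so give diffusion the advantage. When the flow is generated by the solution
itself, one has to show that the solution generates enough of it. This note concerns a model of
chemotaxis in which that can be done by an elementary local computation.

The Patlak--Keller--Segel equation \cite{Patlak,KS} governs a density $\rho$ of cells that
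climb the gradient of a signal $c$ of their own making. Its parabolic-elliptic version reads
\[
\p_t\rho-\Delta\rho+\divv(\rho\nabla c)=0,\qquad -\Delta c=\rho-\rho_M,
\]
with $\rho_M$ the spatial average of $\rho$. On planar domains, solutions of small mass are
global, whereas solutions of large mass can blow up in finite time \cite{JL}.

A prescribed flow of large amplitude can prevent this blowup. This was shown by Kiselev and Xu
\cite{KX} for mixing flows, by Bedrossian and He \cite{BH} for shear flows, and by Iyer, Xu and
Zlato\v{s} \cite{IXZ} for flows with short dissipation time. For flows that respond to the
density, there are results near a strong Couette flow \cite{ZZZ,He} and for strong buoyancy
\cite{HK,Hu}. Each of them needs a large parameter.

Hu, Kiselev and Yao \cite{HKY} discovered that no large parameter is needed if the fluid obeys
Darcy's law. In the channel $\Omega=\T\times[0,\pi]$, where $\T=\R/2\pi\Z$, their system is
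\begin{equation}\label{eq:system}
\begin{cases}
\p_t\rho+u\cdot\nabla\rho-\Delta\rho+\divv(\rho\nabla c)=0,\qquad -\Delta c=\rho-\rho_M,\\
u+\nabla p=-g\rho e_2,\qquad \divv u=0,\\
\p_n\rho=\p_n c=u\cdot n=0\ \text{ on }\p\Omega,\qquad \rho(\cdot,0)=\rho_0\ge0 .
\end{cases}
\end{equation}
Here $g\in\R$ measures the buoyancy, and $c$ and $p$ are normalized to have mean zero. We call a
solution \emph{regular} on $[0,T)$ if
$\rho\in C(\Omega\times[0,T))\cap C^\infty(\Omega\times(0,T))$. In that case $c$, $p$ and $u$
are also smooth for $t>0$. We give a new proof of the main theorem of \cite{HKY}, in the
following quantitative form.

\begin{thm}\label{thm:main}
Suppose that $g\ne0$ and that $\rho_0\in C^\infty(\Omega)$ is nonnegative. Then
\eqref{eq:system} has a unique regular solution on $[0,\infty)$. Moreover,
\begin{equation}\label{eq:bound}
\|\rho(\cdot,t)\|_{L^2}\le C\,\|\rho_0\|_{L^2}^{\exp(-t/2)}\qquad\text{for all }t\ge0,
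\end{equation}
where $C$ depends only on $g$ and on the mass $M=\int_\Omega\rho_0\,dx$.
\end{thm}

\begin{rmk}
1. No compatibility conditions are imposed on $\rho_0$, so smoothness refers to positive times,
as it does in \cite[Theorem 3.1]{HKY}. The possibility of a bound uniform in time is already
noted in \cite{HKY}.

2. An extension to all smooth bounded domains was predicted in \cite[Remark 1.3]{HKY}. Kiselev
and Sarsam \cite{KSa} obtained it for a large class of planar domains, the main restriction
being that horizontal cross-sections are connected. Our proof needs no such restriction. We
explain this in Section~\ref{sec:domains}, which plays no part in the proof of
Theorem~\ref{thm:main}.
\end{rmk}

The papers \cite{HKY} and \cite{KSa} are the closest to this one, and our overall strategy is
that of \cite{HKY}: growth of the $L^2$ norm consumes potential energy, of which there is a
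bounded supply. (For the porous media equation without chemotaxis, the potential energy had
been exploited in \cite{KY}.) Both papers rely on a refinement of Nash's inequality \cite{Nash}
that involves the mixing norm $\|\p_1\rho\|_{\dot H_0^{-1}}$, a nonlocal quantity defined
through the Dirichlet Laplacian. In \cite{HKY} the refinement is proved by comparing Dirichlet
and Neumann eigenfunction expansions in frequency cones. It is then applied on a family of
``good'' and ``bad'' time intervals, with separate estimates for the horizontal average of
$\rho$ and for the remainder. The paper \cite{KSa} reorganizes the argument around a Nash
stratification inequality for the full density, valid on the domains mentioned above.

We work with the pressure instead of the mixing norm. Darcy's law says that
\begin{equation}\label{eq:darcy}
\p_1p=-u_1,\qquad -g\rho=\p_2p+u_2 .
\end{equation}
Thus, up to errors controlled by $u$, the weight of a vertical segment equals the pressure
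difference between its ends, and this difference does not change when the segment slides
sideways. If the flow is slow, a lump of density must therefore be accompanied by many similar
lumps at the same height, and there is not enough mass for that. Lemma~\ref{lem:rectangle}
turns this into an inequality using only the fundamental theorem of calculus. It replaces the
refined Nash inequalities of \cite{HKY,KSa}, and since it is local, no boundary condition enters
it. Its proof is an anisotropic version of the well-known derivation of Nash's inequality from
local averages (see, e.g., \cite[Chapter 3]{SC}). We then conclude by differentiating the single
function
\[
\log\|\rho\|_{L^2}^2+\Lambda g\int_\Omega x_2\rho\,dx
\]
for a suitable constant $\Lambda$. Neither the time axis nor the frequency space has to be
partitioned, and the horizontal average of $\rho$ needs no separate treatment.

\section{Preliminaries}

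\subsection{Notation and conventions}

We write $\p_i=\p_{x_i}$, $\|f\|=\|f\|_{L^2(\Omega)}$ and
$\|f\|_{H^1}^2=\|f\|^2+\|\nabla f\|^2$. Integrals are over $\Omega$ unless indicated otherwise.
If $M=0$ the solution is zero, so we assume $M>0$. The letter $C$ stands for positive constants
that depend only on $\Omega$, $g$ and $M$. Numbered constants have the same dependence and keep
their values.

\subsection{Standard inequalities}\label{sec:standard}

We use the Ladyzhenskaya and trace inequalities
\begin{equation}\label{eq:standard}
\|f\|_{L^4}^2\le C\|f\|\|f\|_{H^1},\qquad \|f\|_{L^2(\p\Omega)}^2\le C\|f\|\|f\|_{H^1},
\end{equation}
and $W^{k,q}$ regularity for the Neumann problem. In particular,
$\|c\|_{L^\infty}\le C\|c\|_{H^2}\le C\|\rho\|$ and
$\|\nabla c\|_{L^\infty}\le C\|\rho\|_{L^4}$. The velocity $u$ is the Helmholtz projection of
$-g\rho e_2$, and this projection is bounded on $L^q$ for $1<q<\infty$ \cite{FM}. Consequently
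the total drift $b[\rho]:=u+\nabla c$, which is linear in $\rho$, satisfies
\begin{equation}\label{eq:drift}
\|b[\rho]\|_{W^{k,q}}\le C(k,q)\|\rho\|_{W^{k,q}},\qquad k\ge0,\quad 1<q<\infty .
\end{equation}
Finally, the operator $A=1-\Delta$ with domain $\{f\in W^{2,4}:\p_nf=0\}$ is sectorial in
$L^4$, and $D(A^{1/2})=W^{1,4}$ \cite{Se}. By \eqref{eq:standard} and the spectral theorem in
$L^2$,
\begin{equation}\label{eq:heat}
\|e^{-tA}f\|_{W^{1,4}}\le C\|e^{-tA}f\|_{H^1}^{1/2}\|e^{-tA}f\|_{H^2}^{1/2}\le Ct^{-3/4}\|f\|.
\end{equation}
All these facts hold both in the channel and in smooth bounded planar domains. In the channel,
the two cited results reduce by reflection to their counterparts on $\T^2$.

\section{Local well-posedness and conditional regularity}

This section is routine and is included for completeness. We use the following result of
semilinear theory \cite[Theorems 3.3.3, 3.3.4 and Corollary 3.4.6]{Henry}. Let $A$ be a
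sectorial operator in a Banach space $X$ with spectrum in the open right half-plane, let
$Z=D(A^{1/2})$, and let $N:Z\to X$ be a continuous polynomial map. For each $\rho_0\in Z$, the
equation $\p_t\rho+A\rho=N(\rho)$ has a maximal solution
\[
\rho\in C([0,T_*);Z)\cap C^\infty((0,T_*);Z),\qquad \rho(0)=\rho_0,\qquad
\rho(t)\in D(A)\ \text{ for }t>0 .
\]
It satisfies Duhamel's formula, and it is unbounded in $Z$ if $T_*<\infty$.

\begin{prop}\label{prop:local}
For nonnegative $\rho_0\in C^\infty(\Omega)$, the system \eqref{eq:system} has a unique regular
solution on an interval $[0,T_*)$ such that either $T_*=\infty$ or
$\sup_{t<T_*}\|\rho(\cdot,t)\|_{L^4}=\infty$. This solution is nonnegative and has mass $M$ at
all times.
\end{prop}

\begin{proof}
Take $X=L^4$, $Z=W^{1,4}$ and $N(\rho)=-b[\rho]\cdot\nabla\rho+(1+\rho-\rho_M)\rho$. By
\eqref{eq:drift} and the embedding $W^{1,4}\subset L^\infty$, this is a continuous polynomial
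map $W^{k,4}\to W^{k-1,4}$ for each $k\ge1$, so the result above applies. If
$\rho\in C^\infty((0,T_*);W^{k,4})$, then elliptic regularity for $A\rho=N(\rho)-\p_t\rho$ gives
the same with $k+1$ in place of $k$. Hence $\rho$ is regular. The maximum principle gives
$\rho\ge0$, and integrating the equation gives conservation of mass.

If $\sigma$ is another regular solution with the same data, then $w=\rho-\sigma$ satisfies
\[
\frac12\frac{d}{dt}\|w\|^2+\|\nabla w\|^2=\int(w\nabla c+\sigma b[w])\cdot\nabla w\,dx
\le C(\|\rho\|_{L^\infty}+\|\sigma\|_{L^\infty})\|w\|\|\nabla w\|,
\]
so $w=0$ by Gr\"onwall's inequality.

Suppose that $T_*<\infty$ and $\|\rho\|_{L^4}\le L$ on $[0,T_*)$. Then
$\|N(\rho)\|\le C(1+L)\|\rho\|_{W^{1,4}}$ by \eqref{eq:drift}. By Duhamel's formula and
\eqref{eq:heat}, the quantity $m(t)=\sup_{[t_0,t]}\|\rho\|_{W^{1,4}}$ obeys
\[
m(t)\le Cm(t_0)+C(1+L)(T_*-t_0)^{1/4}m(t),\qquad t_0\le t<T_* .
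\]
For $t_0$ close to $T_*$ this shows that $\rho$ is bounded in $Z$, a contradiction.
\end{proof}

\section{Energy estimates}

From now on $\rho$ is the solution given by Proposition~\ref{prop:local}, and $0<t<T_*$. Set
\[
Y=\|\rho\|^2,\qquad R=\frac{\|\rho\|_{H^1}^2}{\|\rho\|^2},\qquad E=g\int x_2\rho\,dx .
\]
Since $\rho\ge0$ has mass $M$, we have $Y\ge M^2/|\Omega|$, and the potential energy satisfies
$|E|\le C$. Our first estimate is the usual $L^q$ estimate for the Patlak--Keller--Segel
equation.

\begin{prop}\label{prop:Lq}
There is a constant $C_1$ such that
\begin{equation}\label{eq:Lq}
(\log Y)'\le -R+C_1Y,\qquad \frac{d}{dt}\|\rho\|_{L^4}^4\le C_1Y\|\rho\|_{L^4}^4 .
\end{equation}
\end{prop}

\begin{proof}
Let $q\in\{2,4\}$ and $f=\rho^{q/2}$. Multiply the equation by $q\rho^{q-1}$ and integrate by
parts. The term containing $u$ vanishes, and we get
\[
\frac{d}{dt}\|f\|^2+\frac{4(q-1)}{q}\|\nabla f\|^2=(q-1)\int\rho^q(\rho-\rho_M)\,dx
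\le3\|\rho\|\|f\|_{L^4}^2\le\|f\|_{H^1}^2+CY\|f\|^2,
\]
by \eqref{eq:standard} and Young's inequality. As $4(q-1)/q\ge2$ and $Y$ is bounded below,
\[
\frac{d}{dt}\|f\|^2+\|f\|_{H^1}^2\le(2+CY)\|f\|^2\le C_1Y\|f\|^2 .
\]
The cases $q=2$ and $q=4$ give the two claims.
\end{proof}

Next we show that the flow dissipates $E$, up to an error that is sublinear in $R+Y$. The
underlying identity is the one used in \cite{HKY}.

\begin{prop}\label{prop:E}
There is a constant $C_2$ such that
\begin{equation}\label{eq:E}
E'\le-\|u\|^2+C_2(R+Y)^{3/4}.
\end{equation}
\end{prop}

\begin{proof}
Testing Darcy's law with $u$ gives $g\int\rho u_2\,dx=-\|u\|^2$. Testing the equation for
$\rho$ with $gx_2$ therefore gives
\[
E'=-\|u\|^2-g\int_{\p\Omega}\rho\,n_2\,dS+g\int\rho\,\p_2c\,dx .
\]
By \eqref{eq:standard}, the boundary term is at most
$C\|\rho\|^{1/2}\|\rho\|_{H^1}^{1/2}=CY^{1/2}R^{1/4}$. Also
\[
\|\nabla c\|^2=\int\rho c\,dx\le M\|c\|_{L^\infty}\le CY^{1/2},
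\]
so the last term is at most $|g|\|\rho\|\|\nabla c\|\le CY^{3/4}$.
\end{proof}

\section{Main estimates}

It remains to control the term $C_1Y$ in \eqref{eq:Lq} by the two dissipative terms $R$ and
$\|u\|^2$. Time is fixed in this section. We use only the relations \eqref{eq:darcy} and the
fact that $\rho\ge0$ has mass $M$.

\begin{lem}\label{lem:rectangle}
Let $0<h\le\ell\le1$. Let $Q$ be a closed rectangle with a corner at the origin, a horizontal
side of length $\ell$ and a vertical side of length $h$, and put
$G=\{x:x+Q\subset\Omega\}$. Then
\begin{equation}\label{eq:rectangle}
\|\rho\|_{L^2(G)}\le h\|\p_2\rho\|+\frac{4\ell}{|g|h}\|u\|+\frac{M}{\sqrt{\ell h}} .
\end{equation}
\end{lem}

\begin{proof}
Reflecting a coordinate changes at most the sign of $g$, so we may take
$Q=[0,\ell]\times[0,h]$. Introduce the horizontal and vertical averages
\[
S_1f(x)=\frac1\ell\int_0^\ell f(x+se_1)\,ds,\qquad S_2f(x)=\frac1h\int_0^hf(x+se_2)\,ds .
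\]
By Minkowski's inequality, any average of translates $f(\cdot+y)$ with $y\in Q$ has $L^q(G)$
norm at most $\|f\|_{L^q(\Omega)}$. We use this to estimate in $L^2(G)$ the three terms of
\[
\rho=(\rho-S_2\rho)+S_2(\rho-S_1\rho)+S_2S_1\rho .
\]

The fundamental theorem of calculus gives $|\rho-S_2\rho|\le hS_2|\p_2\rho|$. So the first term
has norm at most $h\|\p_2\rho\|$.

In the same way, $w=p-S_1p$ satisfies $|w|\le\ell S_1|\p_1p|=\ell S_1|u_1|$. Applying
$S_2(1-S_1)$ to the identity $-g\rho=\p_2p+u_2$, we find for $x\in G$ that
\[
-gS_2(\rho-S_1\rho)(x)=\frac{w(x+he_2)-w(x)}{h}+S_2(u_2-S_1u_2)(x).
\]
The right side has norm at most $2(\ell/h)\|u_1\|+2\|u_2\|\le4(\ell/h)\|u\|$.

Finally, $S_2S_1\rho(x)$ is the average of $\rho$ over $x+Q$. It lies between $0$ and
$M/(\ell h)$, and its integral over $G$ is at most $M$. So its norm is at most
$M/\sqrt{\ell h}$.
\end{proof}

We apply the lemma to rectangles of area comparable to $1/Y$ with a large, fixed aspect ratio.

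\begin{prop}\label{prop:key}
For every $\eps>0$ there is $K=K(\eps,\Omega,g,M)$ such that
\begin{equation}\label{eq:key}
Y\le\eps R+K(1+\|u\|^2).
\end{equation}
\end{prop}

\begin{proof}
The rectangles $[0,\ell]\times[0,h]$ and $[0,\ell]\times[-h,0]$ give the sets
$G=\T\times[0,\pi-h]$ and $G=\T\times[h,\pi]$, which cover $\Omega$. Hence, for some $C_0\ge1$
and all $0<h\le\ell\le1$,
\begin{equation}\label{eq:twoscale}
\|\rho\|\le C_0\Big(h\|\rho\|_{H^1}+\frac{\ell}{h}\|u\|+\frac{1}{\sqrt{\ell h}}\Big).
\end{equation}
Fix $\delta\in(0,1)$ with $8C_0^2\delta^2\le\eps$, and choose
\begin{equation}\label{eq:scales}
h=\frac{\delta}{\|\rho\|},\qquad \ell=\frac{4C_0^2}{\delta\|\rho\|}\ge h .
\end{equation}
If $\ell>1$, then $Y\le16C_0^4\delta^{-2}$ and we are done. Otherwise \eqref{eq:twoscale}
applies, and $C_0/\sqrt{\ell h}=\|\rho\|/2$ can be absorbed on the left. This leaves
\[
\|\rho\|\le2C_0\delta R^{1/2}+8C_0^3\delta^{-2}\|u\|,
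\]
and squaring gives \eqref{eq:key}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:key} with $\eps=1/(2C_1+2)$ provides $\Lambda=\Lambda(\Omega,g,M)>0$ such
that
\[
(C_1+1)Y\le\tfrac12R+\Lambda(1+\|u\|^2).
\]
Let $F=\log Y+\Lambda E$. By \eqref{eq:Lq}, \eqref{eq:E} and this inequality,
\begin{align*}
F'&\le-R+C_1Y-\Lambda\|u\|^2+\Lambda C_2(R+Y)^{3/4}\\
&\le-\tfrac12Y+\Lambda+\Big[\Lambda C_2(R+Y)^{3/4}-\tfrac12(R+Y)\Big]\le-\tfrac12Y+C .
\end{align*}
Since $E$ is bounded, $|F-\log Y|\le C$, and in particular $F\le Y+C$. Thus
$F'\le-\frac12F+C$. As $F$ is continuous at $t=0$, integration gives
\[
\log Y(t)\le e^{-t/2}\log Y(0)+C,\qquad 0\le t<T_*,
\]
which is \eqref{eq:bound}. In particular $Y$ is bounded, so by the second inequality in
\eqref{eq:Lq} the norm $\|\rho\|_{L^4}$ grows at most exponentially.
Proposition~\ref{prop:local} now yields $T_*=\infty$.
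\end{proof}

\section{Extension to general domains}\label{sec:domains}

\begin{thm}\label{thm:domains}
Theorem~\ref{thm:main} remains true when $\Omega$ is the closure of any bounded connected open
subset of $\R^2$ with smooth boundary. The constant in \eqref{eq:bound} then depends also on
$\Omega$.
\end{thm}

\begin{proof}
The shape of $\Omega$ was used only to derive \eqref{eq:twoscale}. Let $d$ be the distance to
$\p\Omega$. Fix $r>0$ so small that $d$ is smooth on $\{d\le r\}$ and that each boundary point
is touched by a disc of radius $r$ contained in $\Omega$. We prove \eqref{eq:twoscale} under
the additional conditions
\begin{equation}\label{eq:extra}
h\le r/3,\qquad \ell^2\le rh .
\end{equation}
This is enough. Indeed, the scales \eqref{eq:scales} satisfy \eqref{eq:extra} once $\|\rho\|$
exceeds a threshold depending only on $\delta$, $C_0$ and $r$, and below that threshold
\eqref{eq:key} holds with a larger $K$.

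Consider first the layer $\{d<2h\}$. Let $\nu$ be a smooth vector field on $\Omega$ equal to
$-\nabla d$ on $\{d\le r\}$. For $0<s<r$,
\[
\int_{\{d=s\}}\rho^2\,dS=\int_{\{d>s\}}\divv(\rho^2\nu)\,dx\le C\|\rho\|\|\rho\|_{H^1}.
\]
Integrating over $0<s<2h$ and using Young's inequality, we obtain
\begin{equation}\label{eq:layer}
\|\rho\|_{L^2(\{d<2h\})}\le\tfrac12\|\rho\|+Ch\|\rho\|_{H^1}.
\end{equation}

Now let $d(x)\ge2h$. There is a closed disc of radius $r$ in $\Omega$ whose center $z$
satisfies $|x-z|\le r-2h$. To see this, take $z=x$ if $d(x)\ge r$, and otherwise take the disc
touching $\p\Omega$ at the point nearest to $x$. If $z_1\ge x_1$, then for $0\le s\le\ell$ we
have, by \eqref{eq:extra},
\[
|x+se_1-z|^2\le(r-2h)^2+\ell^2\le(r-h)^2,
\]
so the disc contains $x+[0,\ell]\times[0,h]$. If $z_1\le x_1$, it contains
$x+[-\ell,0]\times[0,h]$ instead. Thus $\{d\ge2h\}$ is covered by two of the sets $G$ from
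Lemma~\ref{lem:rectangle}. Adding the two bounds \eqref{eq:rectangle} to \eqref{eq:layer} and
absorbing $\frac12\|\rho\|$ proves \eqref{eq:twoscale}.
\end{proof}

\end{document}
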